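# Determinant solution and a sharp breakdown criterion for the synthetical two-component peakon model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-component peakon model of Xia, Qiao and Zhou contains an arbitrary function $H$. For every $H$, and for momenta of arbitrary sign, we solve its Cauchy problem by two Fredholm determinants, up to one scalar equation for the characteristics. That equation is integrated in closed form for two families which contain all four of the original examples. The first zero $T_*$ of the determinants bounds the lifespan for every $H$, and it equals the lifespan for $H=0$ and for every bounded smooth $H(u,v)$. Our main result decides when $T_*$ is finite. Suppose that the initial momenta $m_0,n_0$ have no common zero, and that near each end of the line one of them does not vanish. Then $T_*<\infty$ exactly when $m_0n_0$ is negative somewhere to the left of a point where it is positive. This extends McKean's theorem for the Camassa–Holm equation, and it includes the non-self-adjoint case in which both momenta change sign.

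## 1 Introduction

The Camassa–Holm (CH) equation [1]
$$m_t=2mu_x+m_xu,\qquad m=u-u_{xx},\tag{1}$$
is the prototype of an integrable equation with peaked solitons. Its Cauchy problem can be solved by Fredholm determinants [2] or by a factorization problem [3]. Moreover, McKean [4,5] showed that breakdown depends only on the signs of the initial momentum. With the sign convention of (1), a wave breaks if and only if $m_0(x_1)<0<m_0(x_2)$ for some $x_1<x_2$. Other proofs appear in [6,7]. Sign criteria have recently been proved for two further scalar models, the Degasperis–Procesi equation [8] and the Novikov equation [9].

Xia, Qiao and Zhou [10] embedded (1) in the system
$$
\begin{cases}
m_t=(mH)_x+mH-\tfrac12 m\,ab,& m=u-u_{xx},\quad a=u-u_x,\\
n_t=(nH)_x-nH+\tfrac12 n\,ab,& n=v-v_{xx},\quad b=v+v_x,
\end{cases}\tag{2}
$$
where $H$ is an arbitrary function of $u$, $v$ and their derivatives. They found a Lax pair and conservation laws for every $H$, and bi-Hamiltonian structures for
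$$H=0,\qquad H=\tfrac12(uv-u_xv_x),\qquad H=\tfrac12(uv_x-u_xv),\qquad H=\tfrac12ab .$$
They asked whether inverse scattering can solve (2) in general. The closest later results are the following.

1. Hay, Hone, Novikov and Wang [11] removed $H$ from the Lax pair by a reciprocal transformation, valid where $mn\ne0$, and a gauge transformation. The result is a negative mKdV flow together with a second equation that is in general not integrable.

2. For the system of Song, Qu and Qiao [12], where $H=\frac12ab$, Chang, Hu and Szmigielski [13] found the interlacing multipeakons by an inverse spectral method.

3. Zhang and Yin [14] proved local well-posedness for polynomial $H(u,v,u_x,v_x)$. Sufficient conditions for blow-up or for global existence are known for the system of [12] and for that of Xia and Qiao [15]; see [14,16,17].

To our knowledge, neither a solution formula for general $H$ nor a necessary and sufficient condition for breakdown has been given for (2). This paper provides the formula, up to the equation of the characteristics, and a sign criterion of McKean's type.

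Throughout, $m_0$ and $n_0$ are real, bounded and continuous, with
$$\iint |m_0(x)|\,|n_0(z)|\,e^{-|x-z|}\,dx\,dz<\infty.\tag{3}$$
This covers $m_0,n_0\in H^s(\mathbb R)$ for $s>\frac12$, and also the CH reduction $n_0=2$, $m_0\in L^1$. A *solution* on $[0,T)$ is a distributional solution of (2) with $u=\frac12e^{-|x|}*m$ and $v=\frac12e^{-|x|}*n$, such that $m,n,H,H_x$ are continuous and are bounded on $\mathbb R\times[0,T']$ for each $T'<T$.

For the criterion we also assume:
$$\text{each point of }[-\infty,\infty]\text{ has a neighbourhood in which }m_0\text{ or }n_0\text{ has no real zero.}\tag{4}$$
The decisive sign pattern is
$$(m_0n_0)(x_1)<0<(m_0n_0)(x_2)\quad\text{for some }x_1<x_2.\tag{5}$$

**Theorem.** *Let $m_0,n_0$ satisfy (3) and (4).*

*(i) If (5) holds, there is a finite time $T_*$, independent of $H$, beyond which (2) has no solution for any choice of $H$. For $H=0$, and for every bounded $C^2$ function $H(u,v)$, the lifespan is exactly $T_*$.*

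*(ii) If (5) fails, then (2) has a unique global solution for $H=0$ and for every bounded $C^2$ function $H(u,v)$.*

The main difficulty arises when both momenta change sign. The spectral problem is then not self-adjoint for either natural weight, and the monotonicity used for (1) is lost. We show that global existence forces an indefinite inner product to be definite on the root vectors of the Lax operator, apart from finitely many. A completeness argument then shows that one momentum cannot change sign after all.

The factorization method comes from the Toda lattice [18,19] and was applied to (1) in [3]. Completeness of finite Toda flows with indefinite signs was studied in [20,21].

Section 2 derives the solution formula. Section 3 integrates the characteristics for particular $H$. Section 4 proves the sign criterion, and Section 5 lists what remains open.

## 2 Lax equation and determinant solution

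Let $(m,n)$ be a solution, and let $q(y,t)$ solve $q_t=-H(q,t)$, $q(y,0)=y$. Then $q(\cdot,t)$ is an increasing $C^1$ diffeomorphism of $\mathbb R$. Put
$$M=\tfrac12e^{q}m(q,t)\,q_y,\qquad N=\tfrac12e^{-q}n(q,t)\,q_y .\tag{6}$$
Since $(e^xa)_x=e^xm$ and $(e^{-x}b)_x=-e^{-x}n$, we have
$$A:=\int_{-\infty}^yM=\tfrac12e^{q}a(q,t),\qquad B:=\int_y^\infty N=\tfrac12e^{-q}b(q,t).\tag{7}$$
In the coordinates $(y,t)$, system (2) reads $M_t=-2ABM$, $N_t=2ABN$. Equivalently,
$$\theta_t=2AB,\qquad\theta(\cdot,0)=0,\qquad M=M_0e^{-\theta},\qquad N=N_0e^{\theta},\tag{8}$$
where $M_0=\frac12e^ym_0$ and $N_0=\frac12e^{-y}n_0$. This is the $H$-independent part found in [11], written in a form that allows $mn$ to vanish.

We have $|A|\le\frac12\|m_0\|_\infty e^{y+\|\theta\|_\infty}$ and $|B|\le\frac12\|n_0\|_\infty e^{-y+\|\theta\|_\infty}$. Thus (8) is an ordinary differential equation in the space $C_b(\mathbb R)$ of bounded continuous functions, and its right side is Lipschitz on bounded sets. Let $(T_-,T_*)$ be its maximal interval of existence. At a finite endpoint, $\|\theta\|_\infty$ is unbounded.

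By (3) and dominated convergence,
$$\int_{-\infty}^y|M_0|\cdot\int_y^\infty|N_0|\longrightarrow0\qquad(y\to\pm\infty).\tag{9}$$
Integration by parts gives
$$
\begin{aligned}
A_t&=-A^2B-\Gamma_-,&\Gamma_-(y)&=\int_{-\infty}^yNA^2,\\
B_t&=AB^2+\Gamma_+,&\Gamma_+(y)&=\int_y^\infty MB^2 .
\end{aligned}\tag{10}
$$

Let $\mathcal H_M=L^2(|M_0|\,dy)$ and $\mathcal H_N=L^2(|N_0|\,dy)$. These spaces carry the nondegenerate Hermitian forms
$$[g,h]_M=\int g\bar h\,M_0,\qquad [f,h]_N=\int f\bar h\,N_0 .$$
By (3), the operators
$$(I_-g)(y)=\int_{-\infty}^yM_0g,\qquad (I_+f)(y)=\int_y^\infty N_0f$$
are Hilbert–Schmidt from $\mathcal H_M$ to $\mathcal H_N$ and from $\mathcal H_N$ to $\mathcal H_M$, respectively. They satisfy $[I_-g,f]_N=[g,I_+f]_M$. Hence
$$X=I_+I_-\ \text{ on }\mathcal H_M,\qquad Y=I_-I_+\ \text{ on }\mathcal H_N$$
are of trace class and are symmetric for the respective forms.

With $f=e^{x/2}\phi_1$ and $g=e^{-x/2}\phi_2$, the spectral problem of [10] becomes $f'=\lambda M_0g$, $g'=-\lambda N_0f$. So the nonzero eigenvalues of $X$ and $Y$ are the numbers $\lambda^{-2}$, where $\lambda$ is an eigenvalue of that problem with $f(-\infty)=g(\infty)=0$.

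Let $P_y$ denote multiplication by the indicator of $(-\infty,y)$. Define, from the initial data alone,
$$\tau_1(y,t)=\det\big(1+P_y(e^{tX}-1)P_y\big),\qquad \tau_2(y,t)=\det\big(1+P_y(e^{tY}-1)P_y\big).\tag{11}$$
For $t\in(T_-,T_*)$ we also set
$$X(t)=e^{-\theta/2}I_+e^{\theta}I_-e^{-\theta/2},\qquad Y(t)=e^{\theta/2}I_-e^{-\theta}I_+e^{\theta/2}.$$

**Lemma 1.** *Let $Z$ be $X$ or $Y$, and let $t\in(T_-,T_*)$. There are boundedly invertible operators $L(t)$ and $R(t)$, adjoint to each other for the indefinite form, such that*
$$Z(t)=L^{-1}ZL,\qquad e^{tZ}=LR.\tag{12}$$
*For every $y$, the operators $R^{\pm1}$ preserve the range of $P_y$, and $L^{\pm1}$ preserve the range of $1-P_y$.*

**Proof.** With respect to $M_0(z)\,dz$, the kernel of $X(t)$ is $e^{-(\theta(y)+\theta(z))/2}B(\max(y,z))$. With respect to $N_0(z)\,dz$, the kernel of $Y(t)$ is $e^{(\theta(y)+\theta(z))/2}A(\min(y,z))$. Let $Z^<$ and $Z^>$ be the Hilbert–Schmidt operators obtained by restricting the kernel of $Z(t)$ to $z<y$ and to $z>y$. They are adjoint to each other for the indefinite form.

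Write $w=AB$ and omit the exponential factors. The kernels of the products are:

| | $z<y$ | $z>y$ |
|---|---|---|
| $X(t)X^<$ | $B(y)\int_z^yMB+\Gamma_+(y)$ | $\Gamma_+(z)$ |
| $X^<X(t)$ | $B(y)\int_z^yMB+w(z)B(y)$ | $w(y)B(z)$ |
| $Y(t)Y^<$ | $A(z)\int_z^yNA+w(y)A(z)$ | $w(z)A(y)$ |
| $Y^<Y(t)$ | $A(z)\int_z^yNA+\Gamma_-(z)$ | $\Gamma_-(y)$ |

By (8) and (10), the kernel of $\dot X(t)$ is $\Gamma_+(\max)-w(\min)B(\max)$. The kernel of $\dot Y(t)$ is $w(\max)A(\min)-\Gamma_-(\min)$. Comparison with the table gives the Lax equation
$$\dot Z(t)=Z(t)Z^<-Z^<Z(t).$$

Solve $\dot L=LZ^<$ and $\dot R=Z^>R$ with $L(0)=R(0)=1$. The adjointness and the invariant subspaces are inherited from $Z^<$ and $Z^>$. The Lax equation shows that $LZ(t)L^{-1}$ is constant. Therefore $\frac{d}{dt}(LR)=LZ(t)R=ZLR$, which proves (12). ∎

**Proposition 1.** *Assume (3).*

*(a) The interval $(T_-,T_*)$ is the largest open interval about $0$ on which $\tau_1\tau_2\neq0$ for all $y\in\mathbb R$. On this interval,*
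$$\theta=2\log(\tau_1/\tau_2).\tag{13}$$

*(b) For any $H$, a solution on $[0,T)$ has $T\le T_*$, and*
$$m(q,t)=\frac{m_0(y)\,e^{y-q}}{q_y}\Big(\frac{\tau_2}{\tau_1}\Big)^2,\qquad n(q,t)=\frac{n_0(y)\,e^{q-y}}{q_y}\Big(\frac{\tau_1}{\tau_2}\Big)^2.\tag{14}$$

*(c) Conversely, let $T\le T_*$. Let $q$ satisfy $q(y,0)=y$ and $q_y>0$, with $q-y$, $\log q_y$, $q_t$, $q_{yt}$ continuous and bounded on $\mathbb R\times[0,T']$ for each $T'<T$. Then (14) solves (2) with $H(q,t)=-q_t$.*

**Proof.** Write $P=P_y$. By Lemma 1, on the range of $P$ we have
$$Pe^{tZ}P=(PLP)(PRP),\qquad \tfrac{d}{dt}Pe^{tZ}P=(PLP)\,(PZ(t)P)\,(PRP),$$
and $PLP$, $PRP$ are invertible there. Hence $\tau_1,\tau_2>0$ on $(T_-,T_*)$, and
$$\partial_t\log\tau_1=\operatorname{tr}PX(t)P=\int_{-\infty}^yMB,\qquad \partial_t\log\tau_2=\operatorname{tr}PY(t)P=\int_{-\infty}^yNA.\tag{15}$$
By (9), the difference of these integrals is $AB$. This proves (13).

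The determinants are continuous on $[-\infty,\infty]\times\mathbb R$. They equal $1$ at $y=-\infty$ and $e^{t\operatorname{tr}X}$ at $y=+\infty$. If they had no zero at a finite endpoint of $(T_-,T_*)$, then (13) would keep $\theta$ bounded up to that endpoint, which is impossible. This proves (a).

For a solution of (2), the function $\frac12\int_0^t(ab)(q,s)\,ds$ is bounded for $t\le T'<T$ and satisfies (8). Uniqueness for (8) gives (b). Reversing the change of variables (6)–(7) gives (c). ∎

**Remark 1.** For every $H$, Proposition 1 leaves only the scalar equation $q_t=-H$ to be solved. By (c), any sufficiently regular $q$ occurs for some function $H(x,t)$, as was observed in [11]. The spectral problem of [10] therefore cannot determine $q$.

## 3 Solvable two-component systems

**Example 1. Systems whose lifespan is exactly $T_*$**

For $H=0$ we have $q=y$. The unique solution is
$$m=m_0(\tau_2/\tau_1)^2,\qquad n=n_0(\tau_1/\tau_2)^2,\qquad 0\le t<T_*.$$

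More generally, let $H(u,v)$ be bounded and of class $C^2$. Along the characteristics, $u=U_++U_-$ and $v=V_++V_-$, where
$$U_-=e^{-q}A,\qquad U_+=e^q\int_y^\infty e^{-2q}M,\qquad V_+=e^qB,\qquad V_-=e^{-q}\int_{-\infty}^ye^{2q}N .$$
Here $M$ and $N$ are already known from (13). Differentiation gives $(U_++U_-)_y=q_y(U_+-U_-)$, and likewise for $V_\pm$. Thus
$$q_t=-H(U_++U_-,\,V_++V_-)$$
is a locally Lipschitz differential equation for $q-y$, both in $C_b$ and in $C_b^1$.

Since $|q-y|\le t\sup|H|$, the functions $U_\pm,V_\pm$ are bounded on $\mathbb R\times[0,T']$ for each $T'<T_*$. The identity
$$q_{yt}=-q_y\big(H_u\,(U_+-U_-)+H_v\,(V_+-V_-)\big)$$
then bounds $\log q_y$. So $q$ exists on $[0,T_*)$. By Proposition 1, system (2) has a unique maximal solution, and its lifespan is $T_*$.

**Example 2. The family $H=k\,ab$, $k\in\mathbb R$**

Here $q_t=-4kAB=-2k\theta_t$, so
$$q=y-4k\log(\tau_1/\tau_2).$$
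The derivative $\theta_{yt}=2(MB-AN)$ is continuous, and it is bounded on $\mathbb R\times[0,T']$ for each $T'<T_*$. By Proposition 1, a solution exists on $[0,T)$ exactly when $T\le T_*$ and $q_y$ has a positive lower bound on each $\mathbb R\times[0,T']$, $T'<T$. It is then unique and is given by (14). The value $k=\frac12$ gives the system of [12].

**Example 3. A family solved by two spectral problems**

Put $\tilde a=u+u_x$ and $\tilde b=v-v_x$, and take
$$H=\tfrac14ab+k\,\tilde a\tilde b,\qquad k\in\mathbb R.$$
The value $k=\frac14$ gives $H=\frac12(uv-u_xv_x)$, the system of [15]. The value $k=-\frac14$ gives $H=\frac12(uv_x-u_xv)$.

Let $\tilde\theta$ be the function (13) for the interchanged data $(n_0,m_0)$, and set $\psi=-2(q-y)-\theta$. Then
$$e^{2q}N=\tfrac12e^yn_0\,e^{-\psi},\qquad e^{-2q}M=\tfrac12e^{-y}m_0\,e^{\psi}.$$
The integral of the first function over $(-\infty,y)$ is $\frac12e^q\tilde b$. The integral of the second over $(y,\infty)$ is $\frac12e^{-q}\tilde a$.

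The equation $q_t=-H$ is equivalent to $\psi_t=2k\tilde a\tilde b$. This is (8) for the interchanged data, in the time variable $4kt$. Hence
$$
\begin{gathered}
q=y-\tfrac12\big(\theta(y,t)+\tilde\theta(y,4kt)\big),\\
m(q,t)=\frac{m_0(y)}{q_y}\,e^{(\tilde\theta(y,4kt)-\theta(y,t))/2},\qquad
n(q,t)=\frac{n_0(y)}{q_y}\,e^{(\theta(y,t)-\tilde\theta(y,4kt))/2}.
\end{gathered}\tag{16}
$$
As in Example 2, the solution exists exactly as long as the four determinants have no zero and $q_y$ has a positive lower bound.

**Remark 2.** In [11] the cases $k=\pm\frac14$ were expected not to be integrable, the test there being the existence of local symmetries. Formula (16) shows that their Cauchy problems are solved by spectral means. Examples 1–3 contain all four examples of [10].

**Example 4. The CH equation**

Let $n_0=2$, and define $q$ by
$$e^{-q}=B=\int_y^\infty e^{-s}(\tau_1/\tau_2)^2\,ds .$$
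Then $q_y=e^{q-y+\theta}$, Proposition 1(c) applies on $[0,T_*)$, and (14) gives $n\equiv2$. The second equation of (2) becomes $H-H_x=u-u_x$. Since $H$ and $u$ are bounded, $H=u$. So (1) has lifespan $T_*$, and we recover a determinant formula of the type given in [2].

## 4 A proof of the sign criterion

The substitutions
$$(m_0,n_0)\mapsto(-m_0,-n_0),\qquad (m_0(y),n_0(y))\mapsto(n_0(-y),-m_0(-y))\tag{17}$$
preserve (3), (4), (5) and $T_*$. The first leaves $\theta$, $X$, $Y$ unchanged and reverses the signs of both forms. The second replaces $\theta(y,t)$ by $-\theta(-y,t)$. It also interchanges $X$ and $Y$, together with their forms, up to reflection and signs.

We begin with the case $n_0\ge0$. Then $B\ge0$, and $Y(t)$ is self-adjoint in $\mathcal H_N$. By (12), its trace norm $\kappa$ does not depend on $t$. Hence
$$\Big|\int_{-\infty}^yNA\Big|=|\operatorname{tr}P_yY(t)P_y|\le\kappa.\tag{18}$$

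**Lemma 2.** *Suppose that $n_0\ge0$. Suppose also that, for some $x_0\in[-\infty,\infty]$, we have $m_0\ge0$ to the left of $x_0$ and $m_0\le0$ to the right of $x_0$. Then $T_*=\infty$.*

**Proof.** For $y\le x_0$ we have $\int_{-\infty}^yMB\ge0$. For $y\ge x_0$ we have $\int_{-\infty}^yMB\ge\operatorname{tr}X(t)=\operatorname{tr}Y\ge-\kappa$. With (15) and (18), this gives $\tau_1,\tau_2\ge e^{-\kappa t}$ on $[0,T_*)$. Now apply Proposition 1(a). ∎

The next lemma contains McKean's theorem. The monotonicity of $A$ used in it comes from [4]. The plan of showing that such a quantity eventually takes a definite sign is also followed in [6–8].

**Lemma 3.** *Suppose that $n_0\ge0$, that $m_0$ and $n_0$ have no common zero, and that (5) holds. Then $T_*<\infty$.*

**Proof.** Assume $T_*=\infty$. By (10), $A_t\le0$, and
$$\partial_t\int_{-\infty}^yNA=\int_{-\infty}^yN(A^2B-\Gamma_-)=B\,\Gamma_-\ge0 .$$
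The boundary term at $-\infty$ vanishes by (9). From (18) we obtain
$$\int_0^\infty(B\,\Gamma_-)(y,t)\,dt\le2\kappa\qquad\text{for every }y.\tag{19}$$

Let $I=[y_1,y_3]$ be an interval on which $M_0N_0$ has no zero. We claim that $AM\le0$ cannot hold on $I$ for all large $t$. Fix $y_2\in(y_1,y_3)$, and put
$$\ell_j=\int_{y_j}^{y_{j+1}}\sqrt{|M_0N_0|}>0,\qquad j=1,2.$$
If $AM\le0$ on $I$, then $|A|_y=-|M|$ there. Since $MN=M_0N_0$, the Cauchy–Schwarz inequality gives
$$(|A|B)(y_2)\ge\int_{y_2}^{y_3}|M|\int_{y_2}^{y_3}N\ge\ell_2^2,\qquad
\ell_1^2\le\int_{y_1}^{y_2}NA^2\int_{y_1}^{y_2}\frac{|M|}{A^2}\le\frac{\Gamma_-(y_2)}{|A(y_2)|}.$$
Thus $(B\,\Gamma_-)(y_2)\ge\ell_1^2\ell_2^2$ at every such time. The claim follows from (19).

Now let $y_*=\inf\{y>x_1:M_0(y)>0\}$. Then $M_0\le0$ on $[x_1,y_*]$ and $M_0(y_*)=0$, so $N_0(y_*)>0$.

Suppose that $A(y_*,t)\ge0$ for all $t\geq0$. Then $A\ge0$ on $[x_1,y_*]$, which contradicts the claim on a short interval starting at $x_1$. Hence $A(y_*,t_0)<0$ for some $t_0$.

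By continuity, there is an interval close to $y_*$, on its right, where $M_0>0$, $N_0>0$ and $A(\cdot,t_0)<0$. Since $A_t\le0$, we have $AM<0$ there for all $t\ge t_0$. This again contradicts the claim. ∎

We turn to the case in which both momenta change sign. The following observation follows by differentiating twice:
$$\text{if }M_0N_0\text{ has no zero on an interval }I\text{ and }Zf=0\text{ on }I,\text{ then }f=0\text{ on }I.\tag{20}$$
Let $\mathcal E_\pm(Z)$ be the linear span of the root vectors of $Z$ for eigenvalues with $\pm\operatorname{Re}\zeta>0$. Since $Z$ is symmetric for its form, the Riesz projections at $\zeta$ and $\bar\zeta$ are adjoint to each other for that form.

**Lemma 4.** *Suppose that (4) holds, that both $m_0$ and $n_0$ change sign, and that $T_*=\infty$. Then $[\cdot,\cdot]_N$ is definite on $\mathcal E_+(Y)\oplus\mathcal E_-(Y)$, or $[\cdot,\cdot]_M$ is definite on $\mathcal E_+(X)\oplus\mathcal E_-(X)$.*

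**Proof.** Near $-\infty$, one of $M_0,N_0$ has no zero. Say this is $N_0$, with sign $\sigma$; in the other case use $X$ in place of $Y$. Let $y_0$ be the first zero of $N_0$. Then $M_0(y_0)\ne0$, so $M_0N_0$ has no zero on some compact interval $I\subset(-\infty,y_0)$.

For $h$ supported in $I$, the function $Rh$ is supported in $(-\infty,y_0)$. Therefore (12) gives
$$\sigma[e^{tY}h,h]_N=\sigma[Rh,Rh]_N\ge0\qquad(t\ge0).\tag{21}$$

Choose $c>0$ that is not the real part of an eigenvalue. Let $\Pi$ be the Riesz projection of $Y$ for $\operatorname{Re}\zeta>c$. Its range $\mathcal E_c$ is finite-dimensional, and the form is nondegenerate on it.

We show that $\Pi L^2(I)=\mathcal E_c$. Otherwise some nonzero element of $\mathcal E_c$ is orthogonal to $L^2(I)$, that is, it vanishes on $I$. By (20), the elements of $\mathcal E_c$ vanishing on $I$ form a subspace invariant under $(Y|_{\mathcal E_c})^{-1}$. This subspace contains an eigenvector $f$. With $g=I_+f$ we have $\zeta f'=M_0g$ and $g'=-N_0f$, and both $f$ and $g$ vanish on $I$. Then $f\equiv0$, a contradiction.

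Choose a linear map $S:\mathcal E_c\to L^2(I)$ with $\Pi S=1$. For $f\in\mathcal E_c$, apply (21) to $h=Se^{-tY/2}f$:
$$0\le\sigma[f,f]_N+\sigma\big[e^{tY}(1-\Pi)h,\,(1-\Pi)h\big]_N .$$
As $t\to\infty$, we have $\|e^{tY}(1-\Pi)\|=O(e^{ct})$ and $\|h\|^2=o(e^{-ct})$. Thus $\sigma[f,f]_N\ge0$. By nondegeneracy, the form is definite on $\mathcal E_c$. Letting $c\to0$, we see that it is definite on $\mathcal E_+(Y)$. In particular, the eigenvalues with positive real part are real and semisimple.

At $+\infty$ we use the identity $[e^{-tZ}h,h]=[L^{-1}h,L^{-1}h]$ and the fact that $L^{-1}$ preserves support in a right half-line. The same argument, applied to $-Z$, shows that one of the forms is definite on the corresponding space $\mathcal E_-$. The eigenvalues with negative real part are again real and semisimple.

Finally, $I_-$ maps $\mathcal E_\pm(X)$ bijectively onto $\mathcal E_\pm(Y)$. If $Xg=\zeta g$, then $[I_-g,I_-g]_N=\zeta[g,g]_M$. Eigenspaces of distinct real eigenvalues are orthogonal. So both forms are definite on $\mathcal E_+$ with equal signs, and both are definite on $\mathcal E_-$ with opposite signs. One of them therefore has the same sign on $\mathcal E_+$ and on $\mathcal E_-$. ∎

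**Lemma 5.** *Under (4), for all real $\rho$ with $|\rho|$ large, the operator $1-i\rho Y$ is invertible and $\|(1-i\rho Y)^{-1}\|\le C|\rho|$.*

**Proof.** Since $Y$ is real, we may take $\rho>0$. By (4) and compactness, finitely many points $c_j$ cut $\mathbb R$ into closed intervals of two alternating types. On the *$M$-intervals* $M_0$ has no zero, and on the *$N$-intervals* $N_0$ has no zero. Choose $\delta,c_0>0$ so that the intervals $[c_j-\delta,c_j+\delta]$ are disjoint and $|M_0|,|N_0|\ge c_0$ on their union $W$.

Let $\chi$ equal $1$ on the $M$-intervals, fall linearly to $0$ over a distance $\delta$, and vanish elsewhere. Define $\eta$ in the same way for the $N$-intervals. The functions
$$\alpha=\chi^2\operatorname{sgn}M_0,\qquad\beta=\eta^2\operatorname{sgn}N_0$$
are Lipschitz. Their derivatives vanish outside $W$ and are bounded by $2\chi\eta/\delta$.

Given $f\in\mathcal H_N$, put $h=(1-i\rho Y)f$, $g=I_+f$ and $F=i\rho I_-g=f-h$. Then
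$$(F\bar g)'=i\rho M_0|g|^2-N_0|F|^2-N_0F\bar h .$$
By (9) and the Cauchy–Schwarz inequality, $F\bar g\to0$ at $\pm\infty$. Integrating the derivative of $\alpha\operatorname{Im}(F\bar g)-\beta\operatorname{Re}(F\bar g)$ gives
$$
\begin{aligned}
Q:=\int\big(\rho\chi^2|M_0||g|^2+\eta^2|N_0||F|^2\big)
&\le2\|F\|\|h\|+\frac4\delta\int_W\chi\eta|F||g|\\
&\le2\|F\|\|h\|+\frac{2Q}{\delta c_0\sqrt\rho}.
\end{aligned}
$$
So $Q\le4\|F\|\|h\|$ for large $\rho$.

On the $N$-intervals, $\int|N_0||F|^2\le Q$. Now let $J$ be an $M$-interval with left endpoint $c_j$. There is a point $y'\in[c_j-\delta/2,c_j]$ with $|F(y')|^2\le CQ$. Let $\tilde g$ be the restriction of $g$ to $[y',\sup J]$, extended by zero. On that interval $\chi\ge\frac12$, so $\|\tilde g\|^2\le4Q/\rho$. On $J$ we have
$$F=F(y')+i\rho I_-\tilde g .$$
Since $\int_J|N_0|<\infty$ and $I_-$ is bounded, it follows that $\int_J|N_0||F|^2\le C\rho Q$. If $J$ is unbounded on the left, the same argument works with $y'=-\infty$ and no constant term.

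Altogether, $\|F\|^2\le C\rho Q\le4C\rho\|F\|\|h\|$. Hence $\|f\|\le(1+4C\rho)\|h\|$. Since $Y$ is compact, invertibility follows. ∎

The next step is a completeness argument in the manner of Keldysh. We use the bounds
$$|\det(1-zY)|\le\prod_j(1+|z|s_j),\qquad \|\det(1-zY)\,(1-zY)^{-1}\|\le\prod_j(1+|z|s_j),$$
valid for a trace class operator with singular values $s_j$ [22, Chapters IV and V]. The product is $e^{o(|z|)}$.

**Lemma 6.** *Under (4), the closed span $\mathcal M$ of the root vectors of $Y$ for nonzero eigenvalues contains the range of $Y^2$.*

**Proof.** Let $k$ be orthogonal to $\mathcal M$ for $[\cdot,\cdot]_N$. Every Riesz projection at a nonzero eigenvalue annihilates $k$. So, for each $h$, the function
$$\varphi(z)=[(1-zY)^{-1}k,h]_N$$
is entire. It is a quotient of two entire functions of exponential type zero, and so it has exponential type zero itself.

By Lemma 5, $\varphi(z)=O(|z|)$ on the imaginary axis. The Phragmén–Lindelöf principle, applied to $(\varphi(z)-\varphi(0))/z$ in the two half-planes, shows that $\varphi$ is a polynomial of degree at most one. Hence $[k,Y^2h]_N=[Y^2k,h]_N=0$.

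The form is the Hilbert product composed with the unitary involution $\operatorname{sgn}N_0$. The double orthogonal complement of $\mathcal M$ is therefore $\mathcal M$, and $Y^2h\in\mathcal M$. ∎

**Lemma 7.** *If (4) holds and both $m_0$ and $n_0$ change sign, then $T_*<\infty$.*

**Proof.** Assume $T_*=\infty$. By Lemma 4 and (17), we may suppose that $[\cdot,\cdot]_N$ is positive on $\mathcal E_+(Y)\oplus\mathcal E_-(Y)$. By Lemma 5, $Y$ has only finitely many nonzero imaginary eigenvalues. So the form is nonnegative on a subspace of finite codimension in $\mathcal M$. Consequently $\mathcal M$ contains no infinite-dimensional negative definite subspace.

Since $N_0$ changes sign, some component of $\{N_0<0\}$ has a finite endpoint, and $M_0\neq0$ at that endpoint. Hence $N_0<0$ and $M_0\ne0$ on some compact interval $I$.

If $f\in L^2(I)$ satisfies $\int N_0f=0$ and $\int_I M_0\,I_+f=0$, then $Yf\in L^2(I)$. Thus $Y^2$ maps a subspace of codimension at most four in $L^2(I)$ into $L^2(I)$. By (20), it does so injectively. The image is infinite-dimensional and negative definite, and it lies in $\mathcal M$ by Lemma 6. This is a contradiction. ∎

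These lemmas give the criterion.

**Proposition 2.** *Under (3) and (4), $T_*<\infty$ if and only if (5) holds.*

**Proof.** Suppose that (5) holds. If both momenta change sign, apply Lemma 7. Otherwise use (17) to arrange $n_0\ge0$, and apply Lemma 3.

Suppose that (5) fails. Then there is $x_0\in[-\infty,\infty]$ such that $m_0n_0\ge0$ to its left and $m_0n_0\le0$ to its right. The continuous curve $(m_0,n_0)$ avoids the origin. To the left of $x_0$ it therefore stays in a single closed quadrant, the first or the third. To the right it stays in the second or the fourth. The substitutions (17) reduce all four possibilities to the first quadrant followed by the second. Lemma 2 then gives $T_*=\infty$. ∎

The Theorem follows from Proposition 2, Proposition 1(b) and Example 1. By Example 4, the case $n_0=2$ of Proposition 2 is McKean's theorem.

**Corollary 1.** *Let $H$ be any polynomial in $u,v,u_x,v_x$. Let $m_0,n_0\in H^s(\mathbb R)$, $s>\frac12$, satisfy (4) and (5). Then $\|m\|_\infty+\|n\|_\infty$ becomes unbounded at a time not exceeding $T_*<\infty$.*

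**Proof.** By [14], after the substitution $v\mapsto-v$, there is a unique local $H^s$ solution, and it continues as long as $\|m\|_\infty+\|n\|_\infty$ stays bounded. It is a solution in our sense, so it cannot continue beyond $T_*$. ∎

**Corollary 2.** *Under (3) and (4), the solution for $H=0$ exists for all $t\in\mathbb R$ if and only if $m_0n_0$ does not change sign.*

**Proof.** The substitution $n_0\mapsto-n_0$ reverses time in (8). Apply Proposition 2 to both sets of data. ∎

**Remark 3.** Hypothesis (4) cannot simply be omitted. Let $M_0$ be supported in $[-1,0]$, with $\int M_0=0$ and with $A(y,0)<0$ somewhere. Let $N_0$ be supported in $[1,2]$, with $\int N_0=1$. Then $A=0$ for $y\ge0$ and $B=1$ for $y\le1$, for as long as the solution exists. By (10), $A_t=-A^2$ on $[-1,0]$. So $T_*<\infty$, although $m_0n_0\equiv0$.

## 5 Conclusions and discussions

For every $H$, the spectral problem of [10] determines the Lagrangian densities of a solution of (2) through the two determinants (11). Only the positions of the characteristics depend on $H$, and for the four original examples these positions are explicit as well. This answers the inverse scattering question of [10] for data satisfying (3), within the limit explained in Remark 1.

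The determinants also give an obstruction to global existence that no choice of $H$ can remove. Under (4), the obstruction is present exactly when $m_0n_0$ passes from negative to positive values, however small the data are. For the systems of Example 1 it is the only obstruction.

For other $H$, such as those of Examples 2 and 3, the solution may break earlier because $q_y$ tends to zero. There $T_*$ is only an upper bound for the lifespan. Two questions are left open:

- Does Proposition 2 remain true when the momenta have no common zero but both vanish infinitely often near the same end of the line?

- Proposition 1(a) determines $T_*$ also for data with common zeros. Can its finiteness be described directly in terms of $m_0$ and $n_0$ for such data?
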